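\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dreg}{\delta_k^{\mathrm{reg}}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of the bandwidth theorem for approximate decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Condon, Kim, K\"uhn and Osthus proved that an almost regular $n$-vertex graph $G$ can be approximately decomposed into any family of $k$-chromatic separable $n$-vertex graphs of bounded degree, once the density of $G$ exceeds both $1/2$ and the threshold for approximate $K_k$-decompositions. We give a short proof of this theorem in its full generality.

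By a martingale argument and the minimax theorem, the packing problem reduces to finding a single copy of small weight in an edge-weighted graph. We find such a copy using Szemer\'edi's regularity lemma and a greedy embedding. No version of the blow-up lemma and no hypergraph matching theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many results in extremal graph theory give a degree condition under which a graph $G$ contains a prescribed spanning subgraph. If $G$ is close to regular, one can ask for much more, namely for edge-disjoint spanning subgraphs which together use nearly all edges of $G$. Results of the second kind have usually been far harder to prove. In this paper we show that one of the most general of them follows quickly from a weighted result of the first kind, which in turn has a short proof.

\subsection{Previous results: embedding a single separable graph}
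An $n$-vertex graph $H$ is \emph{$\eta$-separable} if one can delete at most $\eta n$ vertices so that no remaining component has more than $\eta n$ vertices. For graphs of bounded degree, being $o(1)$-separable is equivalent to having bandwidth $o(n)$, see~\cite{BPTW}. Csaba~\cite{Cs} showed that minimum degree $(1-\frac{1}{2(k-1)}+o(1))n$ forces a copy of every $k$-colourable graph of this type. The bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST} gives the optimal bound $(1-1/k+o(1))n$. Both proofs rely on the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}.

\subsection{Previous results: approximate decompositions}
A collection $\cH$ of graphs \emph{packs} into $G$ if its members have pairwise edge-disjoint copies in $G$. We write $e(\cH)$ for their total number of edges. Haxell and R\"odl~\cite{HR} proved that a fractional packing of a fixed graph can be turned into a packing of almost the same size. For spanning graphs of bounded degree, the central tool has been the blow-up lemma for approximate decompositions of Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT}, which applies to hosts made of super-regular pairs. Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} packed degenerate graphs into quasirandom hosts. They embed the graphs randomly one after another and show that the leftover remains quasirandom.

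Condon, Kim, K\"uhn and Osthus~\cite{CKKO} replaced quasirandomness by a degree condition, which is expressed through the following parameter.

\begin{definition}[\cite{CKKO}]\label{def:threshold}
Let $k\ge2$. Then $\dreg$ is the infimum of those $\delta\ge0$ such that, for every $\eps>0$ and all sufficiently large $n$, each regular $n$-vertex graph $G$ of degree at least $\delta n$ contains at least $(1-\eps)e(G)/\binom k2$ edge-disjoint copies of $K_k$.
\end{definition}

Clearly $\delta_2^{\mathrm{reg}}=0$. Combined with~\cite{HR}, results of Montgomery~\cite{Mo} and of Delcourt and Postle~\cite{DP} give $\dreg\le1-1/(100k)$ and $\delta_3^{\mathrm{reg}}\le3/4$. We will not need these bounds.

\subsection{Main result: a short proof of the packing theorem}
Suppose that $H$ has $n'$ non-isolated vertices. We call $H$ \emph{$(k,\eta)$-chromatic} if these vertices can be properly coloured with $k+1$ colours, one of which is used at most $\eta n'$ times. We give a new proof of the main theorem of~\cite{CKKO}.

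\begin{theorem}[Condon, Kim, K\"uhn and Osthus~\cite{CKKO}]\label{thm:main}
Let $\Delta,k\ge2$ be integers, let $0<\nu<1$ and let $\max\{1/2,\dreg\}<\delta\le1$. Then there are $\xi,\eta>0$ and $n_0\in\mathbb N$ with the following property. If $n\ge n_0$, if $G$ is an $n$-vertex graph and if $\cH$ is a collection of $(k,\eta)$-chromatic $\eta$-separable $n$-vertex graphs satisfying
\begin{enumerate}[label={\rm(\roman*)}]
\item $(\delta-\xi)n\le\delta(G)\le\Delta(G)\le(\delta+\xi)n$,
\item $\Delta(H)\le\Delta$ for every $H\in\cH$,
\item $e(\cH)\le(1-\nu)e(G)$,
\end{enumerate}
then $\cH$ packs into $G$.
\end{theorem}

This theorem is one of the ingredients in the solution of the Oberwolfach problem for large $n$ in~\cite{GJKKO}. Its original proof uses the regularity lemma and the Pippenger--Spencer theorem to cut $G$ into blow-ups of $K_k$-factors. These are linked through a system of reservoirs, and the main result of~\cite{KKOT} is applied to each of them. Ehard and Joos~\cite{EJ} later found a shorter proof of the result of~\cite{KKOT}, and observed that their version also removes some of the preprocessing in~\cite{CKKO}. As far as we know, this has been the simplest route to Theorem~\ref{thm:main}. It rests on the blow-up lemma and on the pseudorandom hypergraph matchings of~\cite{EGJ}.

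Our proof quotes only the regularity lemma, Dirac's theorem, the minimax theorem and the inequalities of Chebyshev and Azuma. The main new step is Lemma~\ref{lem:pack}, which reduces the packing problem to a problem about one graph at a time. This reduction involves neither separability nor the chromatic number. So it may also be useful for the question, raised in~\cite{CKKO}, of packing graphs which are not separable.

\section{Outline of the argument}\label{sec:outline}

We embed the graphs of $\cH$ randomly one after another, as in~\cite{ABHP}. We want the graph $J$ of remaining edges to resemble a random subgraph of $G$ at all times. The usual obstacle is that each embedding favours some edges over others, and that these errors feed into later embeddings.

Suppose, however, that we can choose a random copy of the next graph $H$ in $J$ which contains no edge with probability more than $\pi$, where $\pi$ is only slightly larger than $e(H)/e(J)$. Then we can discard a few additional edges so that every edge of $J$ disappears with probability \emph{exactly} $\pi$. (Such `equalising coin flips' are familiar from graph colouring, see~\cite{MR}.) After rescaling, the adjacency matrix of $J$ is now a martingale, and there are no errors to feed back. Azuma's inequality shows that $J$ remains random-like, whatever other properties the embeddings have.

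By the minimax theorem, the required random copy exists provided that, for each weighting of the edges of $J$, some copy of $H$ weighs little more than $e(H)$ average edges. To find this light copy, we apply the regularity lemma to the weighted graph $J$. The definition of $\dreg$ yields a random $k$-clique in the reduced graph which covers vertices and edges evenly. Following Csaba~\cite{Cs}, we remove a separator of $H$, send each component to a random clique and correct this assignment near the separator. After putting aside a small independent set $B$, we can embed $H-B$ greedily, using only the lightest edges of each regular pair.

The uncovered vertices of $J$ are then inserted by switching them with embedded vertices, in the manner of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}. Some care is needed, since the uncovered vertices might carry most of the weight. So we give each of them the role of a vertex of $H$ whose degree is at most about average, and join it to its neighbours by edges whose mean weight is at most about the average at that vertex.

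Section~\ref{sec:prelim} contains some simple tools. We find the light copy in Section~\ref{sec:light} and analyse the random process in Section~\ref{sec:pack}. These two sections are independent of each other, and Section~\ref{sec:proof} combines them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $[t]:=\{1,\dots,t\}$. We write $a=b\pm c$ for $|a-b|\le c$. An assumption $a\ll b$ means that $a>0$ is sufficiently small as a function of $b$. Floors and ceilings of large numbers are omitted where they do not matter. We write $N_H[y]:=N_H(y)\cup\{y\}$. A \emph{weighting} of a graph $J$ is a function $w\colon E(J)\to[0,\infty)$, and $w(J')$ denotes the total weight of a subgraph $J'$. An \emph{ordered $k$-clique} is a tuple $q=(q(1),\dots,q(k))$ of pairwise adjacent vertices.

The following definition makes `random-like' precise. A spanning subgraph $J$ of an $n$-vertex graph $G$ is a \emph{$p$-sample} of $G$ if
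\begin{enumerate}[label={\rm(S\arabic*)}]
\item\label{S1} $e_J(X,Y)=p\,e_G(X,Y)\pm n^{1.9}$ for all disjoint $X,Y\subseteq V(G)$,
\item\label{S2} $|N_J(v)\cap N_G(u)|=p|N_G(v)\cap N_G(u)|\pm n^{2/3}$ for all $u,v\in V(G)$.
\end{enumerate}
The case $u=v$ of \ref{S2} says that $d_J(v)=p\,d_G(v)\pm n^{2/3}$.

\begin{lemma}[Azuma's inequality, see~\cite{AS}]\label{lem:azuma}
If $X_0,\dots,X_s$ is a martingale with $|X_i-X_{i-1}|\le c$ for all $i\in[s]$, then $\Prob[|X_s-X_0|\ge t]\le2e^{-t^2/(2c^2s)}$ for all $t>0$.
\end{lemma}

\subsection{Tools involving $\eps$-regularity}
The \emph{density} of a pair $(X,Y)$ of disjoint vertex sets is $e(X,Y)/(|X||Y|)$. The pair is \emph{$\eps$-regular} if its density differs by less than $\eps$ from that of $(X',Y')$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. We only use the following immediate consequence of this definition.

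\begin{proposition}\label{prop:good}
Suppose that $(X,Y)$ is $\eps$-regular with density at least $d\ge2\eps$, and that $U\subseteq Y$ satisfies $|U|\ge\eps|Y|$. Then all but at most $\eps|X|$ vertices of $X$ have at least $d|U|/2$ neighbours in $U$.
\end{proposition}

We need the standard version of the regularity lemma for several graphs (equivalently, for several colours, see~\cite{KS}).

\begin{lemma}[Szemer\'edi's regularity lemma]\label{lem:reg}
Suppose $1/n\ll1/M\ll\eps,1/s$. Given $s$ graphs on the same set of $n$ vertices, there is a partition $V_0,\dots,V_r$ of this set such that $1/\eps\le r\le M$, $|V_0|\le\eps n$, $|V_1|=\dots=|V_r|$, and all but at most $\eps r^2$ of the pairs $(V_i,V_j)$ with $1\le i<j\le r$ are $\eps$-regular in all $s$ graphs.
\end{lemma}

\subsection{Decomposition tools}
We begin with a crude lower bound on $\dreg$.

\begin{proposition}\label{prop:lower}
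For all $k\ge2$ we have $\max\{1/2,\dreg\}\ge1-1/k$.
\end{proposition}
\begin{proof}
We may assume that $k\ge3$. Let $m$ be any multiple of $2k$. Form $G$ from the complete $(k-1)$-partite graph with classes of size $m$ by adding an $(m/k)$-regular graph inside each class. Then $G$ is regular of degree $(k-1)^2m/k=(1-1/k)|V(G)|$. Every copy of $K_k$ uses an added edge, and there are only $e(G)/(k-1)^2\le\frac34e(G)/\binom k2$ of these.
\end{proof}

A version of the next lemma was derived from Tutte's theorem in~\cite{CKO}. We use Dirac's theorem~\cite{Di}, which states that a graph on $N\ge3$ vertices with minimum degree at least $N/2$ has a Hamilton cycle.

\begin{lemma}\label{lem:regular}
Suppose $1/N\ll\xi\ll\sigma$ and $1/2+\sigma\le\delta\le1$. Every $N$-vertex graph $\Gamma$ whose degrees are all $(\delta\pm\xi)N$ has a regular spanning subgraph of degree at least $(\delta-\sqrt\xi)N$.
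\end{lemma}
\begin{proof}
Pair up the vertices of odd degree by disjoint subpaths of a Hamilton cycle, and delete the edges of these paths. Now each vertex $v$ has degree $D-2g(v)$, where $D$ is the maximum degree and $g(v)$ is an integer with $0\le g(v)\le2\xi N$. Partition $V(\Gamma)$ into at most $3/\sigma$ sets $P$ of size at most $\sigma N/2$. For each $P$ and each $j\in[2\xi N]$ in turn, delete the edges of a cycle with vertex set $V(\Gamma)\setminus\{v\in P:g(v)\ge j\}$. The number of cycles is $s\le6\xi N/\sigma$. So the minimum degree stays above $(1+\sigma)N/2$, and each cycle exists by Dirac's theorem. Every vertex $v$ is missed by exactly $g(v)$ cycles, so it ends up with degree $D-2s\ge(\delta-\sqrt\xi)N$.
\end{proof}

The following lemma is the only place where we use an approximate $K_k$-decomposition.

\begin{lemma}\label{lem:clique}
Suppose $d\ll\xi\ll\lambda,\sigma,1/k$ and $\delta=\max\{1/2,\dreg\}+\sigma\le1$. Let $R$ be a graph on $[r]$ whose edges carry numbers $\rho_{ij}\in[\xi,1]$ such that $\sum_{j\in N_R(i)}\rho_{ij}=(\delta\pm3\xi)r$ for all $i\in[r]$. Then there is a random ordered $k$-clique $Q$ of $R$ satisfying the following for all distinct $a,b\in[k]$.
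\begin{enumerate}[label={\rm(Q\arabic*)}]
\item\label{Q1} $\Prob[Q(a)=i]=1/r$ for all $i\in[r]$,
\item\label{Q2} $\Prob[Q(a)=i,\,Q(b)=j]\le(1+\lambda)\rho_{ij}/(\delta r^2)$ for all $ij\in E(R)$,
\item\label{Q3} $\Prob[Q=q]\ge d/r^k$ for every ordered $k$-clique $q$ of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
First give mass $d/r^k$ to every ordered $k$-clique $q$. The total mass of those with $q(a)=i$ does not depend on $a$. Write it as $1/r-x_i$, so that $(1-d)/r\le x_i\le1/r$.

For large $N$, take disjoint sets $W_1,\dots,W_r$ with $|W_i|=\lfloor x_iN\rfloor$. For each $ij\in E(R)$, include each edge between $W_i$ and $W_j$ independently with probability $\rho_{ij}$. By Lemma~\ref{lem:azuma}, there is an outcome $\Gamma$ in which all degrees are $(\delta\pm4\xi)|V(\Gamma)|$ and $e_\Gamma(W_i,W_j)\le(1+\xi)\rho_{ij}N^2/r^2$ for all $ij\in E(R)$. By Lemma~\ref{lem:regular}, $\Gamma$ has a $D$-regular spanning subgraph with $D\ge(\delta-3\sqrt\xi)N$. By Definition~\ref{def:threshold}, this subgraph contains edge-disjoint copies of $K_k$ which cover all but $o(N^2)$ of its edges, as $N\to\infty$.

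Each ordering of each of these copies projects to an ordered $k$-clique of $R$, to which we add mass $1/((k-2)!DN)$. The mass added to cliques with $q(a)=i$ and $q(b)=j$ equals the number of covered edges between $W_i$ and $W_j$, divided by $DN$. Hence these cliques now have total mass at most
\[
\frac d{r^2}+\frac{(1+\xi)\rho_{ij}}{(\delta-3\sqrt\xi)r^2}\le\frac{(1+\lambda)\rho_{ij}}{\delta r^2}.
\]
Moreover, the mass added to cliques with $q(a)=i$ is $(D|W_i|-o(N^2))/(DN)=x_i-o(1)$. Let $N\to\infty$ along a sequence for which all masses converge. The limit satisfies \ref{Q1}--\ref{Q3}, and \ref{Q1} shows that it is a probability distribution.
\end{proof}

\subsection{Walks between cliques}
The last tool is a simple form of the connecting argument of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS2}.

\begin{lemma}\label{lem:walk}
Let $R$ be a graph in which every set of at most $k$ vertices has a common neighbour. Then any two ordered $k$-cliques of $R$ are linked by a sequence of ordered $k$-cliques in which consecutive terms differ in at most one position.
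\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. By the induction hypothesis for $R[N_R(v)]$, any two ordered $k$-cliques with the same last vertex $v$ are linked. Given vertices $u$ and $v$, we can greedily find an ordered $(k-1)$-clique $q$ in $N_R(u)\cap N_R(v)$. Then $(q,u)$ and $(q,v)$ differ in at most one position.
\end{proof}

\section{Finding a light copy of a separable graph}\label{sec:light}

The lemma below can be viewed as a weighted bandwidth theorem for samples of $G$. The weights are scaled so that an average edge weighs at most about $1$.

\begin{lemma}\label{lem:light}
Suppose $1/n\ll\eta\ll\xi\ll\mu,\sigma,1/k,1/\Delta$, where $k,\Delta\ge2$. Let $\delta=\max\{1/2,\dreg\}+\sigma\le1$ and $p\in[\mu,1]$. Suppose that the following hold.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item $G$ is an $n$-vertex graph whose degrees are all $(\delta\pm\xi)n$, and $J$ is a $p$-sample of $G$,
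\item $w$ is a weighting of $J$ with $w(J)\le p\,e(G)$,
\item $H$ is a $(k,\eta)$-chromatic $\eta$-separable $n$-vertex graph with $\Delta(H)\le\Delta$.
\end{enumerate}
Then $J$ contains a copy of $H$ of weight at most $e(H)+\mu n$.
\end{lemma}

\begin{proof}
Choose further constants such that $1/\eps,1/\lambda\in\mathbb N$ and
\[
1/n\ll\eta\ll1/M\ll\eps\ll\gamma\ll\alpha\ll d\ll\xi\ll\lambda\ll\mu,\sigma,1/k,1/\Delta.
\]
Let $V:=V(G)$. By Proposition~\ref{prop:lower} we have $\delta\ge1-1/k+\sigma$.

\step{Step 1. The reduced graph.}
Let $J_t$ consist of the edges of $J$ of weight less than $t$. Apply Lemma~\ref{lem:reg} to $J_\lambda,J_{2\lambda},\dots,J_{1/\eps}$. This gives a set $V_0$ and $r'\le M$ clusters of the same size $m\le\eps n$. Call a pair of clusters \emph{spoiled} if it fails to be $\eps$-regular in one of these graphs, or if it is joined by more than $dm^2$ edges of weight at least $1/\eps$. There are at most $\eps n^2/2$ such edges in total, so at most $2\eps r'^2/d$ pairs are spoiled. Move to $V_0$ every cluster which lies in more than $dr'$ spoiled pairs; there are at most $4\eps r'/d^2$ of these. Denote the remaining clusters by $V_1,\dots,V_r$. Then
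\[
|V_0|\le\sqrt\eps n\qquad\text{and}\qquad(1-\sqrt\eps)n\le mr\le n.
\]

Let $\rho_{ij}$ be the density of $(V_i,V_j)$ in $G$. Let $R$ be the graph on $[r]$ in which $ij$ is an edge if $(V_i,V_j)$ is not spoiled and $\rho_{ij}\ge\xi$. Put $Y_i:=V\setminus\bigcup_{j\in N_R(i)}V_j$. Considering $V_0$, the cluster $V_i$ itself, the spoiled pairs and the pairs of density less than $\xi$ separately, we obtain
\begin{equation}\label{eq:lost}
\sum_{u\in V_i}|N_G(u)\cap Y_i|\le(\sqrt\eps+\eps+d+\xi)mn\le2\xi mn.
\end{equation}
Hence $\sum_{j\in N_R(i)}\rho_{ij}=(\delta\pm3\xi)r$ for all $i\in[r]$, and Lemma~\ref{lem:clique} provides a random ordered $k$-clique $Q$ satisfying \ref{Q1}--\ref{Q3}. It also follows that $\delta(R)>(1-1/k)r$, so any $k$ vertices of $R$ have a common neighbour.

Let $ij\in E(R)$. By \ref{S1}, the density of $(V_i,V_j)$ in $J$ is at least $p\rho_{ij}-d$. So its density in $J_{1/\eps}$ is at least $p\rho_{ij}-2d\ge d$. Let $t_{ij}<1/\eps$ be the least $t\in\{0,\lambda,2\lambda,\dots\}$ for which its density in $J_{t+\lambda}$ is at least $d$. Let $L$ be the union of the graphs $J_{t_{ij}+\lambda}[V_i,V_j]$. Then the following hold for all $ij\in E(R)$.
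\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L1} $L[V_i,V_j]$ is $\eps$-regular of density at least $d$, and its edges weigh less than $t_{ij}+\lambda$,
\item\label{L2} at least $(p\rho_{ij}-2d)m^2$ edges of $J[V_i,V_j]$ weigh at least $t_{ij}$.
\end{enumerate}

\step{Step 2. Light neighbourhoods.}
Let $D:=p\delta n$ and $\theta:=(1-3\lambda)/(k-1)$. By \ref{S2}, all degrees in $J$ are $(1\pm3\xi)D$. For each $v\in V$, order the vertices $u\in N_J(v)$ so that $w(uv)$ is non-decreasing. For $0\le j\le k-1$, let $\Lambda_j(v)$ consist of the first $(j\theta+\lambda)D$ of them. Note that
\begin{equation}\label{eq:tail}
|N_J(v)\setminus\Lambda_{k-1}(v)|\ge\lambda D.
\end{equation}

\begin{claim}\label{cl:light}
Let $v\in V$, and let $I\subseteq[r]$ have size $j\le k-1$. Then at least $dr$ vertices $i$ of $R$ are adjacent to all of $I$ and satisfy $|\Lambda_j(v)\cap V_i|\ge dm$.
\end{claim}
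\begin{proof}
Let $i'\in I$. By \eqref{eq:lost}, some $u\in V_{i'}$ satisfies $|N_G(u)\cap Y_{i'}|\le2\xi n$. So \ref{S2} gives
\[
|N_J(v)\cap Y_{i'}|\le|N_J(v)\setminus N_G(u)|+2\xi n\le p(1-\delta)n+4\xi n\le\theta D,
\]
where the last inequality holds since $(1-\delta)/\delta\le(1-k\sigma)/(k-1)$. Thus at least $\lambda D-|V_0|\ge2dn$ vertices of $\Lambda_j(v)$ lie in clusters $V_i$ such that $i$ is adjacent to all of $I$. Clusters containing fewer than $dm$ of these vertices account for at most $dn$ of them. The claim follows since $dn/m\ge dr$.
\end{proof}

\step{Step 3. Assigning the vertices of $H$ to clusters.}
Fix a proper colouring $\chi\colon V(H)\to\{0,1,\dots,k\}$ which uses colour $0$ at most $\eta n$ times. By adding the vertices of colour $0$ to a separator, we obtain a set $S\supseteq\chi^{-1}(0)$ with $|S|\le2\eta n$ such that every component of $H-S$ has at most $\eta n$ vertices. From now on, `component' refers to $H-S$. Let $S^+$ be the set of vertices at distance at most $r^k$ from $S$. Then $|S^+|\le\sqrt\eta n$.

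We first choose the vertices which will be available for switchings. Let $h:=2e(H)/n+\lambda$. By Markov's inequality, at least $\lambda n/h\ge\lambda n/(2\Delta)$ vertices of $H$ have degree at most $h$. So at least $\lambda n/(3\Delta)$ vertices $y$ satisfy
\begin{equation}\label{eq:low}
d_H(y)\le h\qquad\text{and}\qquad N_H[y]\cap S^+=\emptyset.
\end{equation}
Split the components into at most $1/\alpha$ groups, each with at most $2\alpha n$ vertices. The vertex set $X$ of some group contains at least $\alpha\lambda n/(3\Delta)$ vertices satisfying \eqref{eq:low}. We can greedily select at least a $\Delta^{-4}$-proportion of these with pairwise distances at least $4$ in $H$. Among the selected vertices, at least $3\alpha^2n$ have the same colour and the same number of neighbours of each colour. From these we pick disjoint sets $A_1,A_2,B$ with
\[
|A_1|=|A_2|=\alpha^2n\qquad\text{and}\qquad|B|=\gamma n.
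\]
After permuting the colours $1,\dots,k$, we may assume that each $y\in A_1\cup A_2\cup B$ has colour $k$ and has exactly $n_a$ neighbours of colour $a$, where
\begin{equation}\label{eq:na}
n_1\ge\dots\ge n_{k-1}\qquad\text{and}\qquad n_1+\dots+n_{k-1}\le h.
\end{equation}

For each component $C$, let $Q_C$ be an independent copy of $Q$. We call $Q_C$ the \emph{type} of the vertices in $C$. Greedily choose a clique $q^*(0),\dots,q^*(k)$ in $R$. There are at most $r^k$ ordered $k$-cliques. So by Lemma~\ref{lem:walk}, there are ordered $k$-cliques $q^C_1,q^C_2,\dots$ such that $q^C_1=(q^*(1),\dots,q^*(k))$, consecutive terms differ in at most one position, and $q^C_\ell=Q_C$ for $r^k\le\ell\le\infty$. Define $f\colon V(H)\to[r]$ by
\[
f(z):=\begin{cases}q^*(\chi(z))&\text{if }z\in S,\\
q^C_\ell(\chi(z))&\text{if $z\in C$ has distance $\ell$ from $S$.}\end{cases}
\]
The ends of an edge meeting $S$ are mapped to different vertices of $q^*$. The ends of an edge in $C$ have different colours, and their distances from $S$ differ by at most one. So they are mapped to different vertices of a single clique $q^C_\ell$. Hence $f$ is a homomorphism from $H$ to $R$. Moreover, $f(z)=Q_C(\chi(z))$ for all $z\in C\setminus S^+$. We claim that the following hold with positive probability, where $\bar t:=\frac{2(1+\lambda)}{\delta r^2}\sum_{ij\in E(R)}\rho_{ij}t_{ij}$.
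\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} $|f^{-1}(i)\cap W|=|W|/r\pm\eps m$ for all $i\in[r]$ and $W\in\{V(H),X,B\}$,
\item\label{F2} for every ordered $k$-clique $q$, each of $A_1,A_2$ has at least $\alpha^3n/r^k$ vertices of type $q$,
\item\label{F3} $\sum_{zz'\in E(H)}t_{f(z)f(z')}\le\bar t\,e(H)+\lambda n$.
\end{enumerate}
Indeed, ignore all vertices and edges which meet $S^+$. This changes each of these $3r+2r^k+1$ or fewer quantities by at most $\Delta\sqrt\eta n/\eps$. By \ref{Q1}, \ref{Q3} and \ref{Q2} respectively, their expectations are now $|W\setminus S^+|/r$, at least $d\alpha^2n/r^k$ and at most $\bar t\,e(H)$. Each quantity is a sum of independent contributions from the components, and that of $C$ lies in $[0,\Delta|C|/\eps]$. So each has variance at most $(\Delta/\eps)^2\eta n^2$. By Chebyshev's inequality, with positive probability all of them are within $\eta^{1/3}n$ of their expectations, which implies \ref{F1}--\ref{F3}.

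Fix such an outcome. By \ref{F1}, for all $i\in[r]$ we have
\begin{equation}\label{eq:load}
|f^{-1}(i)\setminus B|=(1-\gamma\pm\gamma/3)m,\quad|f^{-1}(i)\cap X|\le3\alpha m,\quad|f^{-1}(i)\cap B|\le2\gamma m.
\end{equation}

\step{Step 4. Embedding $H-B$.}
For each $i\in[r]$, reserve a set $V_i^*\subseteq V_i$ of size $\gamma m/3$ for the vertices of $S$. Let $c:=(d/2)^\Delta/2$. Consider all sets $\Lambda_j(v)\cap V_i$, and all sets which are the common $L$-neighbourhood in $V_i\setminus V_i^*$ of at most $\Delta$ vertices. Let $\cT_i$ consist of those of these sets which have size at least $cm$. Then $|\cT_i|\le n^{\Delta+1}$. A \emph{test} consists of an ordered $k$-clique $q$ of $R$ together with sets $T_a\in\cT_{q(a)}$ for $a\in[k]$. Given an embedding $\phi$, a vertex $y\in A_1\cup A_2$ \emph{passes} this test if $y$ has type $q$ and $\phi(z)\in T_{\chi(z)}$ for all $z\in N_H[y]$.

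\begin{claim}\label{cl:embed}
There is an embedding $\phi$ of $H-B$ into $L$ such that $\phi(z)\in V_{f(z)}$ for all $z$ and
\begin{enumerate}[label={\rm($\Phi$\arabic*)}]
\item\label{P1} for each $x\in B$ there is a set $U_x\in\cT_{f(x)}$ whose vertices are adjacent in $L$ to all of $\phi(N_H(x))$,
\item\label{P2} every test is passed by at least $\alpha^4n/r^k$ vertices in each of $A_1$ and $A_2$.
\end{enumerate}
\end{claim}
\begin{proof}
Each $z\in V(H)$ has a list $U_z$. Initially this is $V^*_{f(z)}$ if $z\in S$, and $V_{f(z)}\setminus V^*_{f(z)}$ otherwise. Call $u$ \emph{good} for a set $U$ if $|N_L(u)\cap U|\ge d|U|/2$. We may \emph{place} $z$ at $u\in U_z$ if $u$ is unused and is good for the lists of all unplaced neighbours of $z$. We then put $\phi(z):=u$ and intersect these lists with $N_L(u)$.

Each list is intersected at most $\Delta$ times. So the lists of vertices in $X$ always have size at least $cm$. Any list which starts with at least $\gamma m/3$ elements keeps at least $c\gamma m/2\ge\eps m$ of them. Thus, by \ref{L1} and Proposition~\ref{prop:good}, the requirement of being good never excludes more than $\Delta\eps m$ vertices.

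We first consider the vertices $y\in A_1\cup A_2$ in turn. For all $z\in N_H[y]$, choose $u_z\in V_{f(z)}$ independently and uniformly at random. If the vertices $z$ can be placed at the $u_z$ one by one in some predetermined order, we do so. Otherwise we place none of them for now.

Fix a test $(q,T_1,\dots,T_k)$ and a vertex $y$ of type $q$, and condition on all earlier choices. The lists of the vertices $z\in N_H[y]$ are still untouched, because the vertices of $A_1\cup A_2$ have pairwise distance at least $4$. So $|U_z\cap T_{\chi(z)}|\ge cm/2$. We count the ways of placing each $z\in N_H[y]$ at a vertex of $U_z\cap T_{\chi(z)}$ which is also good for $U_{z'}\cap T_{\chi(z')}$ for all unplaced neighbours $z'\in N_H[y]$ of $z$. During this process, all these intersections keep at least $c^2m$ elements. Since only vertices of $X$ have been placed, \eqref{eq:load} shows that each $z$ has at least $(c^2-3\alpha-2\Delta\eps)m\ge c^2m/2$ possible images. Hence $N_H[y]$ is placed and $y$ passes the test with conditional probability at least $(c^2/2)^{\Delta+1}\ge2\alpha$.

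Subtracting the conditional probabilities from the indicators of these events gives martingale differences. So by \ref{F2} and Lemma~\ref{lem:azuma}, the probability that \ref{P2} fails for a given test is exponentially small in $n$. There are at most $r^kn^{k(\Delta+1)}$ tests, so we can fix an outcome satisfying \ref{P2}.

Next we place the remaining vertices of $X\setminus B$ greedily, which is possible as $c>3\alpha+\Delta\eps$. The lists of the vertices in $B$ now satisfy \ref{P1}.

Then we treat the components $C$ outside $X$ one at a time. When we reach $C$, no neighbour of a vertex $z\in C$ has been placed. We reset each such $U_z$ to be the set of currently unused vertices in $V_{f(z)}\setminus V^*_{f(z)}$. By \eqref{eq:load}, this set has size at least $\gamma m/3$. As $c\gamma m/2>|C|+\Delta\eps m$, we can place all of $C$ greedily. Finally, the sets $V_i^*$ are still unused and $c\gamma m/2>|S|+\Delta\eps m$, so we can place $S$ greedily as well.
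\end{proof}

\step{Step 5. Inserting the uncovered vertices.}
Let $Z\subseteq V$ be the set of vertices not used by $\phi$. Then $|Z|=|B|=\gamma n$, and \eqref{eq:load} gives $|Z\cap V_i|\le2\gamma m$ for all $i\in[r]$. Fix a bijection $v\mapsto x_v$ from $Z$ to $B$. Call a vertex of $J$ \emph{heavy} if its edges have total weight more than $n/\sqrt\gamma$. At most $\sqrt\gamma n$ vertices are heavy.

Let $v\in Z$. Choosing $q(1),\dots,q(k)$ successively by Claim~\ref{cl:light}, we find at least $(dr)^k$ ordered $k$-cliques $q$ such that $T_a:=\Lambda_{a-1}(v)\cap V_{q(a)}$ has size at least $dm$ for all $a\in[k]$. Each of them defines a test. Every vertex has only one type, so by \ref{P2} at least $d^k\alpha^4n>(\gamma+\sqrt\gamma)n$ vertices of $A_1$ pass one of these tests. Hence we can choose distinct vertices $y_v\in A_1$ for $v\in Z$ such that $u_v:=\phi(y_v)$ is not heavy and
\begin{equation}\label{eq:first}
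\phi(z)\in\Lambda_{\chi(z)-1}(v)\quad\text{for all }z\in N_H(y_v).
\end{equation}

Now start with $q(k):=f(x_v)$ and $T_k:=U_{x_v}$. By Claim~\ref{cl:light}, there are at least $(dr)^{k-1}$ ways to complete $q$ to an ordered $k$-clique such that $T_a:=\Lambda_a(u_v)\cap V_{q(a)}$ has size at least $dm$ for all $a\in[k-1]$. At least $d^{k-1}\alpha^4n/r>2\gamma m$ vertices $y\in A_2$ pass one of these tests, and they all satisfy $f(y)=f(x_v)$. By \eqref{eq:load}, at most $2\gamma m$ vertices $v\in Z$ share the same value of $f(x_v)$. Hence we can choose distinct vertices $y'_v\in A_2$ for $v\in Z$ such that
\begin{equation}\label{eq:second}
\phi(y'_v)\in U_{x_v}\qquad\text{and}\qquad\phi(N_H(y'_v))\subseteq\Lambda_{k-1}(u_v).
\end{equation}
For all $v\in Z$, let
\[
\psi(y_v):=v,\qquad\psi(y'_v):=u_v,\qquad\psi(x_v):=\phi(y'_v),
\]
and let $\psi$ agree with $\phi$ elsewhere. Then $\psi$ is a bijection from $V(H)$ to $V$. As $A_1\cup A_2\cup B$ is independent, \eqref{eq:first}, \eqref{eq:second} and \ref{P1} show that $\psi$ embeds $H$ into $J$.

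\step{Step 6. Bounding the weight.}
We divide the edges of $H$ into three classes.

First consider the edges which contain none of the vertices $y_v,y'_v$. Such an edge $zz'$ is mapped into $L[V_{f(z)},V_{f(z')}]$. By \ref{L1} and \ref{F3}, these edges contribute at most $\bar t\,e(H)+\Delta\lambda n$. For each $ij\in E(R)$, at least $(p\rho_{ij}-2d-4\gamma)m^2\ge(1-\lambda)p\rho_{ij}n^2/r^2$ of the edges in \ref{L2} avoid $Z$. Thus $w(J-Z)\ge(1-\lambda)p(n/r)^2\sum_{ij\in E(R)}\rho_{ij}t_{ij}$. Since $e(H)\le hn/2$, this gives
\begin{equation}\label{eq:bulk}
\bar t\,e(H)\le\frac{h}{(1-4\lambda)D}\,w(J-Z).
\end{equation}

Next consider the edges at $y_v$ for some $v\in Z$. For $a\in[k-1]$, let $w_a$ be the largest weight of an edge from $v$ to $\Lambda_{a-1}(v)$. Then $w_1\le\dots\le w_{k-1}$. Each of the disjoint sets $\Lambda_a(v)\setminus\Lambda_{a-1}(v)$ contains at least $\theta D-\gamma n\ge(1-4\lambda)D/(k-1)$ vertices outside $Z$, and these are joined to $v$ by edges of weight at least $w_a$. By \eqref{eq:first} and \eqref{eq:na}, the edges at $y_v$ therefore contribute at most
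\begin{equation}\label{eq:star}
\sum_{a\in[k-1]}n_aw_a\le\frac h{k-1}\sum_{a\in[k-1]}w_a\le\frac h{(1-4\lambda)D}\sum_{u\in N_J(v)\setminus Z}w(uv).
\end{equation}
Here the first inequality holds because the two sequences are oppositely ordered.

Finally, $u_v$ is not heavy. So by \eqref{eq:tail} and \eqref{eq:second}, each edge at $y'_v$ contributes at most $n/(\sqrt\gamma\lambda D)\le2/(\sqrt\gamma\lambda\mu)$. There are at most $\Delta\gamma n$ edges in this class, so together they contribute at most $\lambda n$.

No edge of $J$ is counted more than once on the right-hand sides of \eqref{eq:bulk} and of the inequalities \eqref{eq:star} for $v\in Z$. Moreover, $w(J)\le p\,e(G)\le(1+2\xi)Dn/2$. Altogether we obtain
\[
w(\psi(H))\le\frac{h\,w(J)}{(1-4\lambda)D}+2\Delta\lambda n\le(1+5\lambda)\frac{hn}2+2\Delta\lambda n\le e(H)+\mu n.\qedhere
\]
\end{proof}

\section{Packing graphs which have light copies}\label{sec:pack}

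We now show that light copies are all that is needed for a near optimal packing.

\begin{lemma}\label{lem:pack}
Suppose $1/n\ll\mu,1/\Delta\le1/2$. Let $G$ be an $n$-vertex graph with $e(G)\ge n^2/4$, and let $H_1,\dots,H_s$ be $n$-vertex graphs of maximum degree at most $\Delta$. Suppose that the following hold.
\begin{enumerate}[label={\rm(B\arabic*)}]
\item\label{B1} $\sum_{i\in[s]}(e(H_i)+\mu n)\le(1-\mu)e(G)$,
\item\label{B2} whenever $p\in[\mu,1]$, $J$ is a $p$-sample of $G$ and $w$ is a weighting of $J$ with $w(J)\le p\,e(G)$, each $H_i$ has a copy in $J$ of weight at most $e(H_i)+\mu n$.
\end{enumerate}
Then $\{H_1,\dots,H_s\}$ packs into $G$.
\end{lemma}

\begin{proof}
Let $p_0:=1$, and for $i\in[s]$ let
\[
\pi_i:=\frac{e(H_i)+\mu n}{p_{i-1}e(G)}\qquad\text{and}\qquad p_i:=(1-\pi_i)p_{i-1}=p_{i-1}-\frac{e(H_i)+\mu n}{e(G)}.
\]
By \ref{B1} we have $s\le n/\mu$ and $p_i\ge\mu$. Hence $\pi_i\le1/N$, where $N:=\lfloor\mu n/(4\Delta)\rfloor$. Identify $V(G)$ with $[n]$, and split the edges $uv$ of $G$ into $N$ classes according to the residue of $u+v$ modulo $N$. Each class has maximum degree at most $\lceil n/N\rceil\le5\Delta/\mu$.

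\step{Step 1. The random process.}
We define random spanning subgraphs $G=J_0\supseteq J_1\supseteq\dots\supseteq J_s$. Suppose that $J_{i-1}$ has been chosen, and assume first that it is a $p_{i-1}$-sample of $G$. By \ref{B2}, for every weighting of $J_{i-1}$ of total weight $1$, there is a copy of $H_i$ of weight at most $\pi_i$. Apply the minimax theorem to the game in which one player picks a copy of $H_i$ in $J_{i-1}$, and the other picks an edge of $J_{i-1}$ and wins if it lies in the copy. We obtain a random copy $H'_i\subseteq J_{i-1}$ of $H_i$ such that
\[
x_e:=\Prob[e\in H'_i]\le\pi_i\quad\text{for all }e\in E(J_{i-1}).
\]
If $J_{i-1}$ is not a $p_{i-1}$-sample, we let $H'_i$ be empty, so that all $x_e$ are $0$.

Independently of $H'_i$, pick one of the $N$ classes uniformly at random. Mark each edge $e$ of $J_{i-1}$ in this class with probability $N(\pi_i-x_e)/(1-x_e)$, which is at most $N\pi_i\le1$. Obtain $J_i$ from $J_{i-1}$ by deleting the edges of $H'_i$ and the marked edges. Conditional on any history, each edge $e$ of $J_{i-1}$ survives with probability exactly
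\begin{equation}\label{eq:survive}
(1-x_e)\Big(1-\frac{\pi_i-x_e}{1-x_e}\Big)=1-\pi_i.
\end{equation}
It suffices to show that, with positive probability, $J_i$ is a $p_i$-sample of $G$ for every $i$. Indeed, in this case $H'_1,\dots,H'_s$ form the required packing.

\step{Step 2. The leftover remains a sample.}
Write $\mathbf A(F)$ for the adjacency matrix of a graph $F$ on $[n]$. Consider the symmetric matrices
\[
W_i:=\frac{\mathbf A(J_i)}{p_i}-\mathbf A(G)\qquad\text{and}\qquad D_i:=W_i-W_{i-1}=\frac{\pi_i\mathbf A(J_{i-1})-\mathbf A(J_{i-1}\setminus E(J_i))}{p_i}.
\]
By \eqref{eq:survive}, $(W_i)$ is a martingale with $W_0=0$. Its entries have absolute value at most $1/\mu$. Let $\|\cdot\|$ denote the maximum, over all rows of a matrix, of the sum of the absolute values in that row. This norm is submultiplicative and bounds all eigenvalues in absolute value. We have
\[
\|D_i\|\le(n/N+\Delta+5\Delta/\mu)/\mu\le11\Delta/\mu^2=:K.
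\]
Expanding $W_j^2=(W_{j-1}+D_j)^2$ for each $j\le i$ gives
\begin{equation}\label{eq:square}
W_i^2=M_i+\sum_{j\le i}D_j^2,\qquad\text{where }M_i:=\sum_{j\le i}(W_{j-1}D_j+D_jW_{j-1}).
\end{equation}
For fixed $u,v\in[n]$, both $\sum_{z\in N_G(u)}W_i(v,z)$ and $M_i(u,v)$ are martingales which start at $0$ and change by at most $2K/\mu$ in each step. By Lemma~\ref{lem:azuma} and a union bound, with positive probability both have absolute value at most $n^{2/3}$ for all $u,v$ and $i$. Fix such an outcome.

The first of these bounds implies \ref{S2} for $J_i$ and $p_i$. The second, together with \eqref{eq:square}, gives $\|W_i^2\|\le n^{5/3}+sK^2\le4n^{5/3}$. So all eigenvalues of $W_i$ have absolute value at most $2n^{5/6}$. Thus any two disjoint sets $X,Y\subseteq[n]$ satisfy
\[
|e_{J_i}(X,Y)-p_ie_G(X,Y)|=p_i|\mathbf 1_X^{\mathsf T}W_i\mathbf 1_Y|\le2n^{11/6}\le n^{1.9},
\]
and so \ref{S1} holds too.
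\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to ensure that $\cH$ has only $O(n)$ members. As in~\cite{CKKO}, we do this by merging graphs with few edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma:=\delta-\max\{1/2,\dreg\}$ and $\mu:=\nu/10$. Choose constants such that $1/n_0\ll\eta\ll\xi\ll\mu,\sigma,1/k,1/\Delta$. We prove the theorem with $\eta^2$ in place of $\eta$. Note that $e(G)\ge n^2/4$.

Consider the graphs in $\cH$ which have fewer than $n/4$ edges. Delete their isolated vertices, and group them into batches such that each batch has fewer than $n/2$ edges and all batches but at most one have at least $n/4$ edges. Replace each batch by the disjoint union of its members, padded with isolated vertices to have order $n$. This union is $(k,\eta)$-chromatic and has maximum degree at most $\Delta$. It is also $\eta$-separable, since at most $1/\eta$ of its members have more than $\eta n$ vertices, and each of these can be separated by deleting at most $\eta^2n$ vertices.

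It suffices to pack the resulting collection $H_1,\dots,H_s$ into $G$. We have $s\le4e(G)/n+1\le2n$, and so
\[
\sum_{i\in[s]}(e(H_i)+\mu n)\le(1-\nu)e(G)+2\mu n^2\le(1-\mu)e(G).
\]
Thus \ref{B1} holds, and \ref{B2} holds by Lemma~\ref{lem:light}. Now Lemma~\ref{lem:pack} gives the desired packing.
\end{proof}

\end{document}
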